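\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lk}{Lk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Finite centralizers in amenable periodic groups]{Finite centralizers in amenable periodic quotients of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-elementary hyperbolic group acting geometrically on a CAT(0) cube complex. We construct a continuum of infinite amenable periodic quotients of $G$ in which almost every element, with respect to a suitable invariant mean, has finite centralizer. Prescribed subgroups of odd prime order with finite normalizers keep their normalizers in these quotients.

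The main step is to find quasiconvex subgroups with almost amenable Schreier graphs whose conjugates under a given finite subgroup have finite intersection. It uses Behrend's construction of sets without arithmetic progressions.

As an application, the theorems of Frobenius and Thompson, which hold for locally finite groups, are shown to fail for amenable periodic groups.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{periodic} if all its elements have finite order, and \emph{amenable} if it carries a left-invariant mean, that is, an invariant finitely additive probability measure defined on all subsets. A hyperbolic group is \emph{non-elementary} if it is not virtually cyclic. It is \emph{cubulated} if it acts geometrically (properly and cocompactly) on a CAT(0) cube complex. Virtually free groups of finite rank, cocompact Fuchsian groups and finitely presented $C'(1/6)$ groups are cubulated.

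In a locally finite group a single finite centralizer has strong consequences. If some element has finite centralizer, the group is virtually locally soluble, by a theorem of B.~Hartley \cite{Har}. If there is a fixed-point-free automorphism of prime order, the group is nilpotent, by theorems of J.~Thompson \cite{Th} and G.~Higman \cite{Hig}. A finite malnormal subgroup has a normal complement, as in the theorem of Frobenius (see \cite{KW}). For involutions local finiteness need not even be assumed: V.~Shunkov \cite{Shu} proved that a periodic group containing an involution with finite centralizer is locally finite.

Periodic groups obtained by small cancellation behave in the opposite way. In free Burnside groups of large odd exponent and in the monsters of A.~Olshanskii \cite{Ol}, all non-trivial elements have finite centralizers. These methods were extended to quotients of hyperbolic groups by S.~Ivanov and Olshanskii \cite{IO}, and A.~Minasyan, Olshanskii and D.~Sonkin \cite{MOS} constructed continua of periodic quotients of all non-elementary hyperbolic groups and all finitely generated large groups. Free Burnside groups of large odd exponent are non-amenable, as S.~Adian showed \cite{Ad}.

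It is natural to ask which of the two kinds of behaviour amenable periodic groups follow. The elementary amenable ones are locally finite \cite{Ch}. The infinite finitely generated examples of R.~Grigorchuk \cite{Gri} and V.~Nekrashevych \cite{Nek} act on a Cantor set with infinite rigid stabilizers, which makes all their centralizers infinite. Amenable groups also occur as direct limits of hyperbolic groups: Olshanskii, D.~Osin and M.~Sapir \cite{OOS} constructed (locally finite)-by-cyclic examples, later generalized by A.~Erschler and T.~Zheng \cite{EZ}. Our main result is that, in such limits, amenability and periodicity are compatible with an abundance of finite centralizers.

\begin{thm}\label{thm:main}
Let $G$ be a non-elementary cubulated hyperbolic group. Let $S\subset G$ be a finite subset, let $N\lhd G$ be a subgroup of finite index, and let $E_1,\dots,E_s$, $s\ge0$, be subgroups of odd prime orders with finite normalizers. Then there are $2^{\aleph_0}$ pairwise non-isomorphic groups $Q$ with epimorphisms $\pi\colon G\to Q$ such that
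\begin{itemize}
\item[(a)] $Q$ is infinite, periodic and amenable;
\item[(b)] $\pi$ is injective on $S$, and $\ker\pi\le N$;
\item[(c)] $\pi$ maps $N_G(E_i)$ isomorphically onto $N_Q(\pi(E_i))$ for every $i$;
\item[(d)] every finite subset of $Q$ has a right translate consisting of elements with finite centralizers; consequently, these elements form a set of measure $1$ for some left-invariant mean on $Q$.
\end{itemize}
\end{thm}

By Shunkov's theorem the word ``odd'' cannot be removed.

\begin{cor}\label{cor:thompson}
Every finite group $E$ of odd order acts on an infinite finitely generated amenable periodic group in such a way that each non-trivial element of $E$ is a fixed-point-free automorphism.
\end{cor}

\begin{cor}\label{cor:frobenius}
There is a continuum of infinite $2$-generated perfect amenable periodic groups containing a malnormal subgroup of order $3$.
\end{cor}

\begin{rem}
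Theorem \ref{thm:main} falls short of the two problems that motivate it. It does not decide whether an infinite amenable group can have the centralizers of \emph{all} non-trivial elements finite, nor whether an infinite finitely generated amenable group can have bounded exponent. Our construction creates large finite subgroups, and it controls neither the orders nor the centralizers of their elements.
\end{rem}

Let us describe the main ingredient. Fix a finite symmetric generating set $\A$ of $G$. Call a subgroup $K\le G$ \emph{$\varepsilon$-thick} if there is a probability measure $\mu$ on $G/K$ with
\[
\sum_{a\in\A}\|a\mu-\mu\|_1<\varepsilon .
\]
A quotient of $G$ in which an $\varepsilon$-thick subgroup has finite image, for every $\varepsilon>0$, is amenable. The results of D.~Wise \cite{Wi} and of I.~Agol, D.~Groves and J.~Manning \cite{Ag,AGM1,AGM2} allow one to make a quasiconvex subgroup of infinite index finite by a sequence of Dehn fillings. The difficulty is that a finite subgroup $E$ normalizes
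\[
K[E]=\bigcap_{e\in E}eKe^{-1}.
\]
If this intersection is infinite, the fillings place $E$ inside a much larger finite group. Write $K^g=gKg^{-1}$, and say that $K$ \emph{avoids} $E$ if $K^g[E]$ is finite for every $g\in G$.

\begin{thm}\label{thm:thick}
Let $G$ be a cubulated hyperbolic group, and let $E_1,\dots,E_s$ be subgroups of prime orders with finite normalizers. For every $\varepsilon>0$ there is an $\varepsilon$-thick quasiconvex subgroup of $G$ which avoids every $E_i$.
\end{thm}

Some intersection of $p$ conjugates of an $\varepsilon$-thick subgroup is always $p\varepsilon$-thick, hence infinite when $G$ is non-elementary and $\varepsilon$ is small. Thus the subgroup in Theorem \ref{thm:thick} has to treat the $E$-symmetric configurations of its cosets differently from the typical ones. We achieve this with the idea of F.~Behrend \cite{Be} that a thin spherical shell cannot contain both a widely spread configuration and its barycentre.

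Theorem \ref{thm:thick} is proved in Sections \ref{sec:adapted}--\ref{sec:thick}, and Theorem \ref{thm:main} in Sections \ref{sec:filling} and \ref{sec:final}. As in \cite{MOS}, the continuum comes from a choice between two exponents at each step.

\section{A particular application}

We first deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:thompson}]
We may assume $E\ne\{1\}$. The group $G=E*\Z$ is non-elementary and virtually free, and the normalizer of any non-trivial subgroup of $E$ lies in $E$. Apply Theorem \ref{thm:main} to the kernel $N$ of the retraction $G\to E$ and to all subgroups of prime order in $E$. By (b), $Q=\pi(N)\rtimes E$. The group $\pi(N)$ has finite index in $Q$, so it is infinite, finitely generated, amenable and periodic. By (c), the centralizer in $Q$ of a non-trivial element of $E$ lies in $E$, and hence meets $\pi(N)$ trivially.
\end{proof}

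A finitely generated periodic nilpotent group is finite. So Thompson's theorem fails for amenable periodic groups, for every odd prime.

\begin{proof}[Proof of Corollary \ref{cor:frobenius}]
The triangle group
\[
G=\langle x,y \mid x^3=y^5=(xy)^7=1\rangle
\]
is perfect and cocompact Fuchsian. The normalizer of $E=\langle x\rangle$ fixes the centre of the rotation $x$, and therefore equals $E$. In each quotient given by Theorem \ref{thm:main}, the image of $E$ has order $3$ and is self-normalizing, hence malnormal.
\end{proof}

In a perfect group such a subgroup has no normal complement, so the theorem of Frobenius fails as well.

\section{Preliminaries}

Unless stated otherwise, a cube complex carries the combinatorial metric of its $1$-skeleton, and distances to hyperplanes are measured to their carriers. Recall that finite intersections of quasiconvex subgroups of a hyperbolic group are quasiconvex. In a virtually free group the quasiconvex subgroups are the finitely generated ones.

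\begin{lem}\label{lem:special}
Let a hyperbolic group $G$ act geometrically on a CAT(0) cube complex $X$.
\begin{itemize}
\item[(a)] {\rm(\cite{Ag,HW})} There is a torsion-free subgroup $N\lhd G$ of finite index with the following properties, where the \emph{label} of an edge is the $N$-orbit of its dual hyperplane. The hyperplanes of $N\backslash X$ are embedded and two-sided. Different edges at a vertex have different labels. If two labels occur on adjacent sides of a square, then any two edges with these labels and a common vertex span a square.
\item[(b)] {\rm(\cite{Ag,HW,Mi,MZ})} Quasiconvex subgroups of $G$, and double cosets $AgB$ of such subgroups, are closed in the profinite topology. The group $G$ is conjugacy separable.
\item[(c)] {\rm(\cite{Hag,SW})} Every quasiconvex subgroup acts cocompactly on a convex subcomplex containing any prescribed finite set of vertices.
\end{itemize}
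\end{lem}

Let a group $E$ of prime order act on a locally finite $\delta$-hyperbolic graph with base vertex $o$, and let $d(o,eo)\le\alpha$ for all $e\in E$. We say that the action is \emph{$D$-transverse} if the Gromov product $(x\cdot ex)_o$ is at most $D$ for all vertices $x$ and all $e\in E\setminus\{1\}$.

\begin{lem}\label{lem:transverse}
{\rm(a)} There is $r=r(\delta,\alpha)$ with the following property. If $D$ is a positive integer and no vertex at distance $D$ from $o$ is moved at most $r$ by a non-trivial element of $E$, then the action is $D$-transverse.

{\rm(b)} Suppose the action is $D$-transverse. Let $\omega$ be a $\sigma$-quasiconvex set, and let $\Xi\subset\partial\omega$ be $E$-invariant. Then all geodesic rays from $o$ to points of $\Xi$, and all their $E$-translates, lie in the $c$-neighborhood of $\omega$, where $c=c(\delta,\alpha,D,\sigma)$.
\end{lem}

\begin{proof}
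If $(x\cdot ex)_o>D$, then the initial segments of length $D$ of $[o,x]$ and $e[o,x]$ fellow travel synchronously, with a constant depending on $\delta$ and $\alpha$. This gives (a). For (b), take $\xi\in\Xi$ and $e\neq1$. Transversality shows that $e\xi\ne\xi$ and that a geodesic between these two points passes uniformly close to $o$. This geodesic stays uniformly close to $\omega$, and each of the rays in question that ends at $\xi$ stays uniformly close to the geodesic.
\end{proof}

Suppose that $E\le G$ has finite normalizer and that $G$ acts geometrically on the graph. Then a non-trivial $e\in E$ moves only finitely many vertices by at most $r$: otherwise infinitely many $g\in G$ would give the same conjugate $g^{-1}eg$. So the action of $E$ is $D$-transverse for some $D$.

For a quasiconvex $K\le G$, let $\cL(K)$ be the set of infinite subgroups of the form $K^g[E]$, $g\in G$. These subgroups are quasiconvex and normalized by $E$.

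\begin{lem}\label{lem:finite}
The set $\cL(K)$ is finite.
\end{lem}

\begin{proof}
Work in the Cayley graph. The limit set of an infinite $K^g[E]$ is a non-empty $E$-invariant subset of $\partial(gK)$. By Lemma \ref{lem:transverse}(b), the coset $gK$ meets a fixed ball.
\end{proof}

An action on a set is \emph{amenable} if it has almost invariant probability measures in the $\ell^1$-norm. Let $\mathsf P$ be a property of quasiconvex subgroups of $G$ which passes to smaller quasiconvex subgroups. We call $\mathsf P$ \emph{ample} if some finite index subgroup of $G$ has an amenable action in which all point stabilizers are quasiconvex and have $\mathsf P$. For example, $\mathsf P$ is ample if for every $\varepsilon>0$ there is an $\varepsilon$-thick quasiconvex subgroup all of whose conjugates have $\mathsf P$.

\begin{lem}\label{lem:ample}
{\rm(a)} If $K$ is $\varepsilon$-thick and $K'$ is $\varepsilon'$-thick, then $K\cap (K')^g$ is $(\varepsilon+\varepsilon')$-thick for some $g\in G$.

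{\rm(b)} If $\mathsf P$ is ample, then every $\varepsilon$-thick quasiconvex subgroup contains an $\varepsilon$-thick quasiconvex subgroup all of whose conjugates have $\mathsf P$.
\end{lem}

\begin{proof}
The sum $\sum_a\|a\mu-\mu\|_1$ is additive over the orbits of a $G$-set. Hence it does not increase when $\mu$ is replaced by its normalized restriction to a suitable orbit. Applying this to the product measure on $G/K\times G/K'$ gives (a).

For (b), let the action of $H$ on $\Omega$ witness that $\mathsf P$ is ample. We may assume $H\lhd G$; let $G=\bigsqcup_iHg_i$. Make $H$ act on a product of copies of $\Omega$, with $h$ acting on the $i$-th copy as $g_ihg_i^{-1}$. This action is amenable. The stabilizer $K'$ of a point $(x_i)$ is quasiconvex and satisfies $(K')^{hg_i}\le\Stab(hx_i)$ for $h\in H$. Thus all $G$-conjugates of $K'$ have $\mathsf P$. The induced action of $G$ is also amenable, so there are $\varepsilon'$-thick subgroups of this kind for every $\varepsilon'>0$. Now use (a) and the fact that the inequality defining thickness is strict.
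\end{proof}

\section{Cubulations adapted to a finite subgroup}\label{sec:adapted}

In Sections \ref{sec:adapted}--\ref{sec:thick}, $G$ is a cubulated hyperbolic group and $E\le G$ is a subgroup of prime order $p$ with finite normalizer.

\begin{lem}\label{lem:adapted}
There are a torsion-free subgroup $N_0\lhd G$ of finite index and a geometric action of $G_0=N_0E$ on a CAT(0) cube complex $X$ such that
\begin{itemize}
\item[(a)] $E$ fixes exactly one point of $X$, a vertex $o$, and all cubes of positive dimension have trivial stabilizers;
\item[(b)] a non-trivial element fixing a vertex $v$ moves every vertex of $\Lk(v)$ a distance greater than $5$ in the $1$-skeleton of $\Lk(v)$.
\end{itemize}
If $G$ is virtually free, $X$ can be taken to be a tree.
\end{lem}

\begin{proof}
Let $G$ act geometrically on a $\delta$-hyperbolic CAT(0) cube complex $X_0$, which we take to be a tree if $G$ is virtually free. After subdivision, $E$ fixes a vertex $o$. By transversality there is an integer $D_0$ such that every geodesic $[x,ex]$, $e\ne1$, passes within $D_0$ of $o$. Take an integer $D\ge D_0+5\delta$, and let $\mathcal V$ be the finite set of hyperplanes within distance $D$ of $o$. We claim:
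\begin{itemize}
\item[$(*)$] for $e\in E\setminus\{1\}$ and $k\le5$ there is no sequence $W_0,\dots,W_k=eW_0$ of hyperplanes outside $\mathcal V$ in which consecutive terms cross.
\end{itemize}
Indeed, a vertex $x$ in the carrier of $W_0$ could be joined to $ex$ by at most six geodesics lying in the carriers of the $W_i$. The geodesic $[x,ex]$ would lie within $5\delta$ of their union, contrary to the choice of $D$.

Since $X_0$ is finite-dimensional, there is $R$ such that every geodesic of length $R$ crosses two hyperplanes at distance greater than $2D$ from each other. The set
\[
\{g\in G \mid 2D<d(V,gV')\le R\ \text{ for some } V,V'\in\mathcal V\}
\]
is a finite union of double cosets of hyperplane stabilizers, and it does not contain $1$. By Lemma \ref{lem:special}, it is disjoint from some torsion-free subgroup $N\lhd G$ of finite index. Then no geodesic of length $R$ crosses only hyperplanes of the $NE$-invariant family $N\mathcal V$.

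Let $X$ be obtained from $X_0$ by collapsing the hyperplanes of $N\mathcal V$. This is a restriction quotient in the sense of \cite[Section 2.3]{CS}. It is a CAT(0) cube complex whose hyperplanes are the remaining ones, with the same crossings. Preimages of vertices have diameter less than $R$, so $NE$ acts geometrically on $X$. We keep the name $o$ for the image of $o$. By $(*)$, non-trivial elements of $E$ satisfy (b) at $o$. In particular they fix no direction at $o$, and so they fix no other point of $X$.

The group $NE$ is conjugacy separable and has finitely many conjugacy classes of elements of finite order. Hence there is $N_0\le N$, normal and of finite index in $G$, such that every element of finite order in $N_0E$ is conjugate in $NE$ to an element of $E$. Both assertions follow.
\end{proof}

Fix $N_0$, $G_0$ and $X$ as in Lemma \ref{lem:adapted}. For $H\le G_0$, denote by $M(H)$ the normal subgroup of $H$ generated by its elements of finite order. The next lemma is a cubical version of M.~Gromov's rotation families \cite{Gro2}.

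\begin{lem}\label{lem:rotation}
Let $H\le G_0$ be a subgroup of finite index containing $E$, and let $M=M(H)$. Then $\bar X=M\backslash X$ is a CAT(0) cube complex, the group $\bar H=H/M$ acts on it freely and cocompactly, and $\bar H$ is hyperbolic. The group $M\cap N_0$ is free.
\end{lem}

\begin{proof}
The vertex links of the cube complex $\bar X$ are the quotients $\Lk(v)/\Stab_H(v)$. They are flag simplicial complexes by Lemma \ref{lem:adapted}(b). Since $M$ is generated by elements with fixed points, $\bar X$ is simply connected \cite{Ar}, hence CAT(0). The action of $\bar H$ is free because $M$ contains all point stabilizers. The projection $X\to\bar X$ is a covering away from a set of vertices.

Suppose $\bar H$ is not hyperbolic. Then $\bar X$, with its CAT(0) metric, contains an isometrically embedded Euclidean plane \cite[III.H.1.5]{BH}. At a vertex of $\bar X$ lying in this plane, the plane determines a loop of length $2\pi$ in the link. Lift it to a path in $\Lk(v)$ whose endpoints differ by some $t\in\Stab_H(v)$, and cut the path into five equal arcs. Disjoint closed simplices of the link are at least $\pi/2$ apart. Therefore consecutive terms in the sequence of simplices supporting the six division points intersect, and $t$ moves some vertex of the link a distance at most $5$. Thus $t=1$. So small loops around vertices lift to loops, and the plane lifts to $X$. The projection preserves lengths of paths, so the lift is an isometric embedding. This contradicts the hyperbolicity of $G$.

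Finally, $M\cap N_0$ is the fundamental group of $(M\cap N_0)\backslash X$. The combinatorial distance from a base vertex defines a Morse function on $\bar X$, in the sense of \cite{BB}, whose descending links at all other vertices are simplices. Its pull-back to $(M\cap N_0)\backslash X$ has descending links that are disjoint unions of simplices. Hence this complex is homotopy equivalent to a graph.
\end{proof}

\section{Behrend's spheres}\label{sec:behrend}

The following lemma is the heart of the paper.

\begin{lem}\label{lem:behrend}
Let $H\le G_0$ be a subgroup of finite index containing $E$. Then the property ``$K[E]\cap M(H)$ has finite index in $K[E]$'' is ample.
\end{lem}

\begin{proof}
We use the notation of Lemma \ref{lem:rotation}. Replacing $H$ by a subgroup of finite index that contains $M$ does not change $M$. We can therefore assume that
\begin{itemize}
\item[(i)] the hyperplanes of $H\backslash X$ are embedded and two-sided;
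\item[(ii)] the stabilizer in $H$ of every hyperplane of $X$ lies in $N_0$.
\end{itemize}
For (i), apply Lemma \ref{lem:special}(a) to $\bar H$. For (ii), note that the stabilizer $C$ of a hyperplane $W$ acts freely on $W$, and that hyperplanes of the non-positively curved complex $H\backslash X$ are $\pi_1$-injective. So $C$ maps isomorphically onto a hyperplane stabilizer $\bar C\le\bar H$. The image of $C\cap N_0$ has finite index in $\bar C$ and is separable. Hence some normal subgroup of finite index in $\bar H$ meets $\bar C$ inside this image. There are finitely many orbits of hyperplanes to consider.

Call the $H$-orbits of hyperplanes of $X$ \emph{colours}, and number them $1,\dots,m$. By (i), hyperplanes of one colour are disjoint, and there is an $H$-invariant choice of co-orientations. Let $c$ be an integer given by Lemma \ref{lem:transverse}(b) for convex subsets of $X$. Fix a positive integer $n$ and set
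\[
\kappa=c(4n+4c+1),\qquad R=2m(n^2+2\kappa)+1.
\]
We shall build one $H$-set for each $n$.

\smallskip
\emph{Step 1: quadratic forms.}
Let $\bar o$ be the image of $o$ in $\bar X$. Since hyperplane stabilizers are separable in $\bar H$, there is a subgroup $\Lambda\lhd H$ of finite index, containing $M$, such that distinct hyperplanes of $\bar X$ meeting the ball $B(\bar o,R)$ lie in distinct $\Lambda$-orbits. Put $N'=\Lambda\cap N_0$. Then $\Lambda=N'E$. The group $H/N'$ embeds in $(H/\Lambda)\times(G_0/N_0)$, so the image of $E$ in it is central.

Let $I_j$ be the finite set of $N'$-orbits of hyperplanes of $X$ of colour $j$. The group $H$ permutes $I_j$. The action of $E$ commutes with that of $H$, it is free by (ii), and its orbits correspond to the $\Lambda$-orbits of hyperplanes of this colour. On $V=\bigoplus_j\Z^{I_j}$ define the $H$-invariant quadratic forms
\[
q_j(z)=\Bigl\|z_j-\frac1p\sum_{e\in E}ez_j\Bigr\|_2^2,\qquad z=(z_1,\dots,z_m).
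\]
On averaging over $E$ the cross terms vanish, and we get
\begin{equation}\label{eq:sphere}
\frac1p\sum_{e\in E}q_j(z+eb)=q_j(z)+q_j(b)\qquad(z,b\in V).
\end{equation}
We shall also use the following estimate.
\begin{itemize}
\item[$(**)$] If all coordinates of $z$ have absolute value at most $k$, then changing one coordinate by $\pm1$ changes only one of the $q_j(z)$, and by at most $4k+1$.
\end{itemize}

For vertices $x,y$ of $X$, let $\beta(x,y)\in V$ be the signed sum of the classes of the hyperplanes separating $x$ from $y$. The function $\beta$ is additive along paths and $H$-equivariant. Suppose that the image $\bar x$ of $x$ lies in $B(\bar o,R)$. Each hyperplane of $\bar X$ separating $\bar o$ from $\bar x$ then determines its own $E$-orbit of coordinates, and the coordinates of $\beta(o,x)$ in this orbit have sum $\pm1$. An integer vector $(b_1,\dots,b_p)$ with sum $\pm1$ is at squared distance $\sum b_i^2-1/p\ge1/2$ from the diagonal. Hence
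\begin{equation}\label{eq:proper}
\sum_jq_j(\beta(o,x))\ge\tfrac12\,d(\bar o,\bar x)\quad\text{whenever }d(\bar o,\bar x)\le R.
\end{equation}

\smallskip
\emph{Step 2: clusters.}
A \emph{potential} is a map $\psi\colon X^{(0)}\to V$ with $\psi(y)-\psi(x)=\beta(x,y)$ for all $x,y$. It is determined by $\psi(o)$, which is arbitrary. The group $H$ acts on potentials by $(h\psi)(hx)=h\psi(x)$. A \emph{shell} is a non-empty set of the form
\[
\Omega=\prod_j\Omega_j,\qquad
\Omega_j=\bigl\{z_j\in\{-n,\dots,n\}^{I_j}\bigm| r_j\le q_j(z_j)<r_j+n^2\bigr\},
\]
with $r_j\in\mathbb R$. It is finite and $H$-invariant. Given a shell, a \emph{cluster} is a pair $(\psi,\omega)$, where $\psi$ is a potential and $\omega$ is a component of the subgraph spanned by $\psi^{-1}(\Omega)$. The group $H$ acts on the set of clusters.

The set $\omega$ is convex. Indeed, the coordinate $\psi_j$ factors through the tree dual to the hyperplanes of colour $j$. So each component of $\psi_j^{-1}(\Omega_j)$ is the preimage of a subtree, and is convex. The intersection over $j$ of the components containing $\omega$ is convex, hence connected, hence equal to $\omega$.

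Suppose that $x,hx\in\omega$, where $h\in N'$ and $\psi(x)=\psi(hx)$. As $N'$ acts trivially on $V$, the element $h$ fixes $(\psi,\omega)$. Since $\Omega$ and $N'\backslash X$ are finite, the stabilizer of a cluster acts cocompactly on $\omega$. It is therefore quasiconvex.

\smallskip
\emph{Step 3: almost invariant sets.}
Let $T$ be a finite symmetric generating set of $H$, chosen independently of $n$. Fix paths from $o$ to $to$, $t\in T$, of length at most $l$. For a shell $\Omega$, the set $\Gamma$ of clusters with $o\in\omega$ is in bijection with $\Omega$ by $(\psi,\omega)\mapsto\psi(o)$. If $\psi$ takes values in $\Omega$ along the path to $to$, then $t^{-1}(\psi,\omega)\in\Gamma$.

For each $j$, partition $\mathbb R$ into intervals of length $n^2$ with a uniformly random offset. This partitions the integer points of the cube $\|z\|_\infty\le n$ into shells. Choose $\psi(o)$ uniformly in the cube. Along one of our paths at most $l$ coordinates change, each by at most $l$, so $\psi$ leaves the cube with probability at most $l^2/n$. By $(**)$, it stays in the cube but changes shell with probability at most $l(4n+1)/n^2\le5l/n$. By averaging, there is a shell for which
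\begin{equation}\label{eq:folner}
\sum_{t\in T}|t\Gamma\setminus\Gamma|\le\frac{|T|(l^2+5l)}{n}\,|\Gamma|.
\end{equation}
This bound does not depend on $\Lambda$ or on the rank of $V$. Fix such a shell.

\smallskip
\emph{Step 4: symmetric intersections.}
Let $K$ be the stabilizer of an arbitrary cluster $(\psi,\omega)$, and suppose that $K[E]$ is infinite. Its limit set is $E$-invariant and lies in $\partial\omega$. Let $x$ be a vertex of a geodesic ray from $o$ to this limit set. By Lemma \ref{lem:transverse}(b), the vertex $o$ and all the vertices $ex$ lie within distance $c$ of $\omega$. By $(**)$, the values of $q_j\circ\psi$ at these vertices belong to $[r_j-\kappa,\,r_j+n^2+\kappa]$. Since $\psi(ex)=\psi(o)+e\beta(o,x)$, identity \eqref{eq:sphere} gives
\[
q_j(\beta(o,x))\le n^2+2\kappa\qquad(j=1,\dots,m).
\]
By \eqref{eq:proper} we cannot have $d(\bar o,\bar x)=R$. Thus the image of the whole ray stays in $B(\bar o,R)$.

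The subgroup $K[E]$ is infinite and quasiconvex, so its orbit of $o$ lies in a bounded neighborhood of the union of these rays. Hence its orbit of $\bar o$ is bounded, and its image in $\bar H$ is finite.

By \eqref{eq:folner}, the action of $H$ on the disjoint union of our sets of clusters, over all $n$, is amenable. All its point stabilizers have the required property.
\end{proof}

\section{Virtually free groups}\label{sec:free}

For virtually free groups, each application of Lemma \ref{lem:behrend} can be made to halve, approximately, the growth exponent of $K[E]$. Once this exponent is small, percolation makes the intersection finite.

\begin{lem}\label{lem:free}
If $G$ is virtually free, then the property ``$K[E]$ is finite'' is ample.
\end{lem}

\begin{proof}
We may replace $G$ by $G_0$. Then $G$ acts geometrically on a tree $X$ with trivial edge stabilizers, and $E=\Stab(o)$. For $A\le G$ put
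\[
\gamma(A)=\limsup_{n\to\infty}\frac1n\log\bigl|\{a\in A\mid d(o,ao)\le n\}\bigr|.
\]
This number does not change on passing to a subgroup of finite index. If $A$ is finitely generated, it acts cocompactly on the convex hull $X_A$ of $Ao$. So for every $\gamma'>\gamma(A)$ there is $C\ge1$ such that at most $C\exp(\gamma'l)$ geodesics of length $l$ in $X_A$ start at any given vertex.

\smallskip
\emph{Step 1: halving the exponent.}
We claim that for every finitely generated $A$ and every $\eta>0$ there is a finite index subgroup $H\ge E$ with
\begin{equation}\label{eq:half}
\gamma(A\cap M(H))\le\tfrac12\gamma(A)+\eta .
\end{equation}
Fix $\gamma'=\gamma(A)+\eta$ and the corresponding $C$, and let $\rho$ be large. Non-trivial stabilizers of distinct vertices are distinct. By residual finiteness there is $N'\le N_0$, normal and of finite index in $G$, such that these stabilizers have distinct images in $G/N'$ whenever the vertices are at most $\rho$ apart. Put $H=N'E$ and $M=M(H)$. Call a vertex \emph{marked} if its stabilizer in $H$ is non-trivial. All such stabilizers have the same image in $G/N'$, so marked vertices are more than $\rho$ apart.

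Let $a\in A\cap M$ and $d(o,ao)=n$. The geodesic $[o,ao]\subset X_A$ projects to a closed walk in the tree $M\backslash X$, rooted at $\bar o$. Exactly $n/2$ of its steps go up, that is, away from the root. An up step followed by a down step is a backtrack, and this can occur only at a marked vertex. The geodesic contains at most $k=\lfloor n/\rho\rfloor+1$ marked vertices. Hence the walk consists of at most $k$ upward runs and $k$ downward runs.

Fix the lengths of the runs and build the geodesic from its beginning. An upward run of length $l$ can be chosen in at most $C\exp(\gamma'l)$ ways. The projection of a down step is prescribed, so this step can be chosen in one way at an unmarked vertex and in at most $p$ ways at a marked one. The number of such geodesics is therefore at most
\[
\sum_{i\le2k}\binom ni\,(Cp)^k\exp(\gamma'n/2).
\]
For large $\rho$ this gives \eqref{eq:half}.

Now fix $\varepsilon>0$ and $0<\theta<1/2$. Start with the $\varepsilon$-thick subgroup $K=G$. For each of the finitely many $A\in\cL(K)$ choose $H$ as in \eqref{eq:half}, and apply Lemmas \ref{lem:behrend} and \ref{lem:ample}(b). We obtain an $\varepsilon$-thick finitely generated $K'\le K$ with
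\[
\gamma\bigl((K')^g[E]\bigr)\le\tfrac12\gamma\bigl(K^g[E]\bigr)+\eta\qquad\text{for all }g\in G.
\]
Repeating this with $\eta=\theta/4$, we reach an $\varepsilon$-thick finitely generated subgroup $K$ such that $\gamma(A)<\theta$ for all $A\in\cL(K)$.

\smallskip
\emph{Step 2: percolation.}
Let $Y$ be the union of $\{o\}$ and the trees $X_A$, $A\in\cL(K)$. Let $Y_R$ be its set of vertices at distance $R$ from $o$. Since $1-\theta\le\exp(-\theta)$, we can choose $R$ with
\[
2p\,|Y_R|(1-\theta)^R\le\theta .
\]
Choose a torsion-free $N\lhd G$ of finite index such that balls of radius $R$ embed in $N\backslash X$. Delete the $N$-orbits of edges independently, each with probability $\theta$. Call a coset $gN$ \emph{bad} if $go$ is still connected to a vertex of $gY_R$. For each bad coset, delete also the $N$-orbits of all edges at $go$.

Let $\mathcal D$ be the resulting random set of deleted edges. Its distribution is $G$-invariant. An $N$-orbit of vertices has the form $Ngo$ for at most $p$ cosets $gN$, so each edge is deleted with probability at most $2\theta$. For every possible value of $\mathcal D$, the component of $o$ in $Y\setminus\mathcal D$ is finite.

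The group $G$ acts on the pairs $(\mathcal D,\omega)$, where $\mathcal D$ is a possible value and $\omega$ is a component of $X\setminus\mathcal D$. The stabilizer of such a pair acts cocompactly on $\omega$, so it is finitely generated. Let $\mu$ be the distribution of the pair in which $\omega$ is the component of $o$. Then $\|a\mu-\mu\|_1\le4\theta\,d(o,ao)$. Hence some pair has a $C_1\theta$-thick stabilizer $K'$, where $C_1$ depends only on $X$ and $\A$.

Let $K''$ be the stabilizer of any pair $(\mathcal D,\omega)$, and let $A\in\cL(K)$. If $A\cap K''[E]$ were infinite, it would contain an element of infinite order, whose axis would lie in $X_A$ and in every $e\omega$. The subtree $\bigcap_ee\omega$ would be non-empty and $E$-invariant, and so would contain $o$. Then the component of $o$ in $Y\setminus\mathcal D$ would be infinite, a contradiction.

It follows that $K\cap(K')^g$ avoids $E$ for every $g$. By Lemma \ref{lem:ample}(a), one of these subgroups is $(\varepsilon+C_1\theta)$-thick. As $\varepsilon$ and $\theta$ were arbitrary, the lemma is proved.
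\end{proof}

\section{Thick subgroups of cubulated groups}\label{sec:thick}

We return to a general $G$, acting geometrically on a CAT(0) cube complex $X_0$ in which $E$ fixes a vertex $o$. Let $N\lhd G$ be given by Lemma \ref{lem:special}(a). To transfer Lemma \ref{lem:free} to $G$ we use the canonical retraction of F.~Haglund and Wise \cite{HW}, in the form of S.~Shepherd's imitator \cite{She}. We include the construction because its equivariance and its effect on convex sets both matter here.

\begin{lem}\label{lem:pull}
Let $L\le N$ be a free quasiconvex subgroup normalized by $E$. Then the property ``$L\cap K[E]$ is finite'' is ample in $G$.
\end{lem}

\begin{proof}
Let $LE$ act cocompactly on a convex subcomplex $Y\ni o$. For a vertex $y\in Y$ and a label $u$, let $y\cdot u$ be the other end of the edge of $Y$ at $y$ labelled by $u$. If there is no such edge, put $y\cdot u=y$. This defines an involution of $Y^{(0)}$. By Lemma \ref{lem:special}(a) and the convexity of $Y$, labels of adjacent sides of a square give commuting involutions. Since $X_0$ is simply connected, we obtain a well-defined map $\varphi\colon X_0^{(0)}\to Y^{(0)}$ by applying to $o$ the sequence of labels along a path from $o$ to the given vertex. This map is the identity on $Y$ and commutes with $E$.

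Reading labels along paths from $o$ to $ho$, $h\in N$, gives a right action of $N$ on the finite set $L\backslash Y^{(0)}$. Let $N_1$ be the stabilizer of $Lo$. For $h\in N_1$ there is a unique $r(h)\in L$ with $\varphi(ho)=r(h)o$. The subgroup $N_1$ contains $L$ and is normalized by $E$. So $r$ extends to a retraction
\[
r\colon H=N_1E\to LE,\qquad\text{with}\quad\varphi(hx)=r(h)\varphi(x)\quad(h\in H).
\]

Let $K_0\le LE$ be finitely generated. We claim that every finite subset $F\subset r^{-1}(K_0)$ lies in a quasiconvex subgroup of $G$ contained in $r^{-1}(K_0)$. The subgroup $K_0$ is quasiconvex. Choose a convex $K_0$-cocompact subcomplex $Y_0\subset Y$ containing $o$ and the $\varphi$-images of paths from $o$ to the points of $Fo$. Let $\omega$ be the component of $o$ in the subgraph spanned by $\varphi^{-1}(Y_0)$. The map $\varphi$ sends a square onto a square, an edge or a vertex, collapsing parallel sides simultaneously. So if three corners of a square lie in $\omega$, then so does the fourth. Thus $\omega$ is connected and locally convex, hence convex.

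The group $r^{-1}(K_0)$ has finitely many orbits on $\varphi^{-1}(Y_0)$. Indeed, $H$ has finitely many orbits of vertices, and for a fixed vertex $x$ the condition $r(h)\varphi(x)\in Y_0$ confines $r(h)$ to finitely many right cosets of $K_0$. Therefore the stabilizer of $\omega$ in $r^{-1}(K_0)$ acts cocompactly on $\omega$. It contains $F$, and the claim is proved.

By Lemmas \ref{lem:free} and \ref{lem:ample}(b), the group $LE$ has finitely generated subgroups $K_0$ which avoid $E$ in $LE$ and are $\varepsilon$-thick in $LE$ for arbitrarily small $\varepsilon$. So the sets $H/r^{-1}(K_0)$ carry finitely supported probability measures which are as close to invariant as we wish. Choose representatives $h_i$ for the support of such a measure, and let $T$ be a fixed finite generating set of $H$. By the claim there is a quasiconvex $K\le r^{-1}(K_0)$ containing all those elements $h_j^{-1}th_i$, $t\in T$, which lie in $r^{-1}(K_0)$. The measure lifts to $H/K$ with the same defect.

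Finally, for $h\in H$ the retraction $r$ embeds $L\cap K^h[E]$ in the finite group $K_0^{r(h)}[E]$. So the disjoint union of the sets $H/K$ is the required amenable $H$-set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
By Lemma \ref{lem:ample}(b), it suffices to treat a single subgroup $E$. Fix $\varepsilon>0$. The property of lying in $N$ is ample. By Lemmas \ref{lem:ample}(b), \ref{lem:rotation} and \ref{lem:behrend}, there is an $\varepsilon$-thick quasiconvex $K_1\le N$ such that every $L\in\cL(K_1)$ is virtually free. These groups are finitely generated and torsion-free, hence free.

Apply Lemmas \ref{lem:pull} and \ref{lem:ample}(b) to each of the finitely many $L\in\cL(K_1)$. We get an $\varepsilon$-thick quasiconvex $K\le K_1$ such that $L\cap K^g[E]$ is finite for all these $L$ and all $g\in G$. Since $K^g[E]\le K_1^g[E]$, the subgroup $K$ avoids $E$.
\end{proof}

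\section{Dehn fillings}\label{sec:filling}

Let $G$ be a non-elementary cubulated hyperbolic group. Let $\cP$ be a finite almost malnormal family of infinite quasiconvex subgroups of infinite index. Then $G$ is hyperbolic relative to $\cP$. Its \emph{cusped space} $Z$ is the locally finite graph obtained from a Cayley graph by attaching a combinatorial horoball to each left coset of each $P\in\cP$; see \cite{GM1}. The \emph{depth} of a vertex is its distance from $G$.

A \emph{filling} is the quotient $\bar G$ of $G$ by the normal closure of finite index subgroups $N_P\lhd P$, $P\in\cP$. Bars will denote images in $\bar G$ and in the corresponding quotient $\bar Z$ of $Z$. A statement holds for \emph{sufficiently deep} fillings if there are finite index subgroups $\dot P\le P$ such that it holds whenever $N_P\le\dot P$ for all $P$. Since $G$ is residually finite, what holds for sufficiently long fillings in the sense of \cite{GM2} holds for sufficiently deep ones.

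\begin{lem}\label{lem:filling}
There is $\delta$ such that, for every $R$, all sufficiently deep fillings have the following properties.
\begin{itemize}
\item[(a)] {\rm(\cite{Os,GM1}, \cite[Section 2]{GM2})} The group $\bar G$ is non-elementary hyperbolic, and each $P/N_P$ embeds in it. The graphs $Z$ and $\bar Z$ are $\delta$-hyperbolic. The ball $B(1,R)\subset Z$ maps isometrically onto the corresponding ball of $\bar Z$.
\item[(b)] {\rm(The malnormal special quotient theorem \cite{Wi,AGM2})} The group $\bar G$ is virtually compact special, and hence cubulated {\rm(\cite{Wi,BW})}.
\end{itemize}
\end{lem}

The \emph{height} of $K\le G$ is the largest number of distinct cosets $g_iK$ for which $\bigcap_iK^{g_i}$ is infinite. It is finite for quasiconvex subgroups, and is $0$ exactly for finite ones. The next statement collects results of \cite{AGM1}, \cite[Appendix]{Ag} and \cite[Section 4]{GM2}. The family $\cP$ in it is the peripheral structure induced by the malnormal core of $K$.

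\begin{lem}\label{lem:height}
Let $K\le G$ be an infinite quasiconvex subgroup of infinite index. There is a family $\cP$ as above such that each $P\in\cP$ is virtually contained in a conjugate of $K$, and each intersection $K\cap P^g$ is finite or has finite index in $P^g$. Let $Y\subset Z$ be the union of $K$ and of the horoballs whose stabilizers meet $K$ in infinite subgroups. Then $K$ has finitely many orbits of vertices of $Y$ of any given depth. Moreover, there is $\sigma$ such that, for every finite $F\subset G\setminus K$ and all sufficiently deep fillings,
\begin{itemize}
\item[(a)] $\bar K$ is quasiconvex in $\bar G$ and has smaller height than $K$;
\item[(b)] $\bar Y$ is $\sigma$-quasiconvex in $\bar Z$;
\item[(c)] $\bar F\cap\bar K=\emptyset$.
\end{itemize}
\end{lem}

In the next two lemmas $E\le G$ has prime order and finite normalizer.

\begin{lem}\label{lem:normalizer}
Suppose that $E$ is not conjugate into any $P\in\cP$. Then there is $D$ such that, for all sufficiently deep fillings, the action of $\bar E$ on $\bar Z$ is $D$-transverse and $N_G(E)$ maps isomorphically onto $N_{\bar G}(\bar E)$.
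\end{lem}

\begin{proof}
Let $\alpha=\max_{e\in E}d(1,e)$, and let $r$ be given by Lemma \ref{lem:transverse}(a). A non-trivial $e\in E$ preserves no horoball, so every vertex that it moves by at most $r$ has depth at most $r$. There are finitely many $G$-orbits of vertices of depth at most $r$, and $e$ has finite centralizer. Hence $e$ moves only finitely many vertices of $Z$ by at most $r$. Choose an integer $D$ exceeding their distances from $1$, for all $e\neq1$. By Lemma \ref{lem:filling}(a), the hypothesis of Lemma \ref{lem:transverse}(a) holds with this $D$ in $\bar Z$.

If $z\in\bar G$ normalizes $\bar E$ and $e\ne1$, then $d(z,\bar ez)\le\alpha$. Therefore
\[
d(1,z)\le(z\cdot\bar ez)_1+\alpha\le D+\alpha .
\]
For deep fillings $z$ has a lift of the same length, and the relation $z^{-1}\bar ez\in\bar E$ lifts to $G$. The map is injective on the finite group $N_G(E)$ by Lemma \ref{lem:filling}(a).
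\end{proof}

\begin{lem}\label{lem:persist}
In the setting of Lemma \ref{lem:height}, suppose that $K$ avoids $E$. Then $E$ is not conjugate into any $P\in\cP$, and $\bar K$ avoids $\bar E$ for all sufficiently deep fillings.
\end{lem}

\begin{proof}
If $E\le P^h$ and $P^h$ is virtually contained in $K^g$, then $P^h$ is virtually contained in $K^g[E]$. This is impossible, so Lemma \ref{lem:normalizer} applies. Let $c$ be given by Lemma \ref{lem:transverse}(b) for $\delta,\alpha,D,\sigma$. Choose $c'$ so that every vertex of $Y$ of depth at most $c$ lies within $c'-c$ of $K$. These constants do not depend on the filling.

For every $g\in G$ the set
\[
U_g=\{x\in Z^{(0)}\mid d(ex,gY)\le c\text{ for all }e\in E\}
\]
is finite. Indeed, suppose it contains a vertex of depth greater than $c$. The horoball of this vertex lies in every $e^{-1}gY$, so its stabilizer is virtually contained in $K^g[E]$, which is finite. This is a contradiction. If $U_g$ contained infinitely many vertices of depth at most $c$, then bounded neighborhoods of the cosets $e^{-1}gK$ in $G$ would have infinite intersection. By the pigeonhole principle $K^g[E]$ would again be infinite. Choose an integer $n$ larger than $d(1,x)$ for all $x\in U_g$ and all $g\in G$ with $d(1,g)\le c'$.

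Next, for any $R$ and all sufficiently deep fillings,
\begin{equation}\label{eq:lift}
Y\cap B(1,R)\ \text{ maps onto }\ \bar Y\cap B(1,R).
\end{equation}
To see this, write a vertex of the latter set as $\bar k\bar y$, where $\bar k\in\bar K$ and $y$ belongs to a fixed finite subset of $Y$. Then $\bar k$ has bounded length, and its short lift $k$ belongs to $K$ by Lemma \ref{lem:height}(c). By Lemma \ref{lem:filling}(a), $ky$ is the required vertex.

Suppose now that $\bar K^{\bar g}[\bar E]$ is infinite. Being quasiconvex in $\bar G$, it contains an element of infinite order. This element is loxodromic on $\bar Z$, because the groups $\bar P$ are finite. Thus $\bar K^{\bar g}[\bar E]$ has a non-empty $\bar E$-invariant limit set inside $\partial(\bar g\bar Y)$. By Lemma \ref{lem:transverse}(b), there is a geodesic ray from $1$ all of whose $\bar E$-translates lie within $c$ of $\bar g\bar Y$. In particular, after changing $\bar g$ within $\bar g\bar K$, we have $d(1,\bar g)\le c'$. Lift $\bar g$, and the vertex of the ray at distance $n$ from $1$, to $g$ and $x$ at the same distances from $1$. For deep fillings, \eqref{eq:lift} and Lemma \ref{lem:filling}(a) give $x\in U_g$. This contradicts the choice of $n$.
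\end{proof}

\section{Amenable periodic quotients}\label{sec:final}

Let $G$, $S$, $N$ and $\mathcal E=\{E_1,\dots,E_s\}$ be as in Theorem \ref{thm:main}. Call an epimorphism $G\to\bar G$ \emph{admissible} if $\bar G$ is a non-elementary cubulated hyperbolic group and conditions (b) and (c) of that theorem hold. The images of $S$, $N$ and $\mathcal E$ then satisfy the same hypotheses in $\bar G$, and compositions of admissible epimorphisms are admissible. Suppose that no member of $\mathcal E$ is conjugate into a member of $\cP$. Then all sufficiently deep fillings are admissible, by Lemmas \ref{lem:filling} and \ref{lem:normalizer}.

\begin{lem}\label{lem:reiter}
Suppose that $\mathcal E\ne\emptyset$. For every $\varepsilon>0$ there is an admissible epimorphism $G\to\bar G$ such that the trivial subgroup of $\bar G$ is $\varepsilon$-thick, the sum in the definition being taken over $\A$.
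\end{lem}

\begin{proof}
Take $K$ from Theorem \ref{thm:thick}. It has infinite index because it avoids $E_1$. If $K$ is infinite, Lemmas \ref{lem:height} and \ref{lem:persist} give an admissible filling in which its image is quasiconvex, has smaller height, and avoids the images of all the $E_i$. After finitely many such fillings the image $\bar K$ is finite. Push the almost invariant measure on $G/K$ forward to $\bar G/\bar K$, and spread the mass of each coset uniformly over its elements.
\end{proof}

\begin{lem}\label{lem:cyclic}
Let $F\subset G$ be a non-empty finite set of elements of infinite order. There is $c_0\in G$ such that, for infinitely many integers $k$, there is an admissible epimorphism $G\to\bar G$ with the following properties.
\begin{itemize}
\item[(a)] For every $f\in F$, the group $\langle\bar f\rangle$ is finite and contains a subgroup $E_f$ of odd prime order with finite normalizer.
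\item[(b)] The element $\bar c_0$ has order $k$ and normalizes one of the $E_f$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\cP$ represent the conjugacy classes of the maximal virtually cyclic subgroups containing the elements of $F$. We choose each $P\in\cP$ to contain an element of $F$. An element of odd order in an infinite virtually cyclic group has infinite centralizer, so no $E_i$ is conjugate into a member of $\cP$.

Choose infinite cyclic subgroups $\langle c_P\rangle\lhd P$. Replacing the $c_P$ by powers, we may assume that each $\langle f\rangle$ contains a conjugate of some $c_P$, and that all fillings with $N_P\le\langle c_P\rangle$ are admissible and satisfy Lemma \ref{lem:filling}. Take $N_P=\langle c_P^{\,q}\rangle$, where $q$ is a large prime. Then $\bar c_P$ has order $q$.

A subgroup of $\bar G$ preserving two distinct horoballs of $\bar Z$ has order bounded independently of $q$. Indeed, a geodesic between the points at infinity of these horoballs contains a vertex of depth $0$, and the subgroup moves that vertex a distance bounded in terms of $\delta$. Moreover, balls about $1$ in $\bar Z$ are no larger than those in $Z$. Hence, for large $q$, the group $\langle\bar c_P\rangle$ preserves only one horoball, and its normalizer lies in the finite group $\bar P$. This proves (a). For (b), take any $c_P$ as $c_0$, and $k=q$.
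\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First observe that every finite subset $F$ of a non-elementary hyperbolic group has a right translate consisting of elements of infinite order. The pairs $(h^{+},h^{-})$ of fixed points of loxodromic elements are dense in the square of the boundary \cite[8.2.G]{Gro1}. So we can choose $h$ with $fh^{+}\ne h^{-}$ for all $f\in F$. Then all the elements $fh^n$ are loxodromic for large $n$.

Exhaust $G$ by non-empty finite sets $F_1\subset F_2\subset\cdots$. We construct admissible epimorphisms
\[
G=G(0)\to G(1)\to G(2)\to\cdots,
\]
enlarging the finite list $\mathcal E$ as we go. Given $G(j-1)$, choose $t_j$ so that the image of $F_jt_j$ consists of elements of infinite order. Apply Lemma \ref{lem:cyclic} to these elements together with the elements of infinite order in the image of $F_j$. Add the subgroups $E_f$ to $\mathcal E$. Then apply Lemma \ref{lem:reiter} with $\varepsilon=1/j$, and call the result $G(j)$. Let $Q$ be the direct limit.

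The group $Q$ is periodic by construction. It is infinite, since every $G(j)$ is infinite and finite groups are finitely presented. The measures on the groups $G(j)$ push forward to almost invariant probability measures on $Q$, so $Q$ is amenable. This proves (a), and (b) passes to the limit.

An element normalizing a finite subgroup in $Q$ does so already in some $G(j)$. Hence every subgroup that enters $\mathcal E$ has, in $Q$, the same finite normalizer as at the moment of its entry. This proves (c). It also shows that the image in $Q$ of each element of $F_jt_j$ has finite centralizer, because this centralizer normalizes the corresponding $E_f$. Thus every finite subset of $Q$ has a right translate consisting of elements with finite centralizers. Right translates of left F\o lner sets are left F\o lner sets. A weak$^*$ limit point of the uniform measures on suitable translates is the mean required in (d).

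It remains to count the quotients. At each step allow two different values of $k$ in Lemma \ref{lem:cyclic}. The element $\bar c_0$ belongs to the normalizer of a member of $\mathcal E$, so its order in $Q$ is still $k$. Different sequences of choices therefore give different kernels of $G\to Q$. A finitely generated group has only countably many epimorphisms onto a given countable group. Hence these $2^{\aleph_0}$ kernels give $2^{\aleph_0}$ isomorphism classes of groups $Q$.
\end{proof}

\end{document}
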